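\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\BP}{{\mathbb{P}}}
\newcommand{\BC}{{\mathbb{C}}}
\newcommand{\BZ}{{\mathbb{Z}}}
\newcommand{\BF}{{\mathbb{F}}}
\newcommand{\ga}{\alpha}
\newcommand{\gs}{\sigma}
\newcommand{\gS}{\Sigma}
\newcommand{\gom}{\omega}
\newcommand{\gth}{\theta}
\newcommand{\vth}{\vartheta}
\newcommand{\gT}{\Theta}
\newcommand{\cF}{{\mathcal{F}}}
\newcommand{\cG}{{\mathcal{G}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\Hess}{\operatorname{Hess}}

\theoremstyle{plain}
\newtheorem{lma}{Lemma}
\newtheorem{thm}[lma]{Theorem}
\newtheorem{prp}[lma]{Proposition}
\newtheorem*{Thm}{Theorem}
\newtheorem*{Main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{rmr}[lma]{Remark}

\begin{document}
\title[Reconstruction of curves from one Steiner system]{Effective reconstruction of every canonical curve from one Steiner system of theta hyperplanes}
\author{Claude}
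\date{Autonomous unpublished manuscript}
\begin{abstract}
Algorithms that recover a canonical curve from its theta hyperplanes have
been published for generic curves of genus $4$ to $7$. We give a single
algorithm that works for every smooth non-hyperelliptic complex curve of every
genus $g\geq4$. Its input is the ordered set of hyperplanes in one
arbitrarily chosen Steiner system, and its output is a system of quartic
equations for the curve.
\end{abstract}
\maketitle

\section{Introduction}

Aronhold and Coble knew how to write down a plane quartic from suitably
ordered subsets of its bitangents (see \cite{Co}, chapter IV). In higher genus
the bitangents are replaced by theta hyperplanes. Caporaso and Sernesi proved
that these determine a generic canonical curve, even when they are not ordered
(\cite{CS1}, \cite{CS2}; see \cite{L1} for non-generic quartics), and
Grushevsky and Salvati Manni proved that the gradients of the odd theta
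functions determine a generic principally polarized abelian variety \cite{GS}.

The first effective result beyond genus $3$ is Lehavi's reconstruction of a
generic genus $4$ curve from its ordered theta hyperplanes \cite{L2}. It was
corrected in one point, and extended to generic curves on a quadric cone, in
\cite{CKRS}. Generic curves of genus $5$ are treated in \cite{L3}, and those of
genus $6$ and $7$ by \c{C}elik and Lehavi in \cite{CL}, who observe that the
dimension count behind their method breaks down from genus $9$ on. These works
use all the Steiner systems, and their proofs check one example and then appeal
to semi-continuity. Starting from theta constants instead of hyperplanes,
Hanselman, Pieper and Schiavone \cite{HPS} recover a generic genus $4$ curve
with the help of a single Prym variety. Here we remove both the genericity
and the bound on the genus.

\begin{Main}
Let $C$ be any smooth non-hyperelliptic complex curve of genus $g\geq4$, and
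let $\ga$ be any non-trivial $2$-torsion point of $JC$. The ordered theta
hyperplanes in the Steiner system of $\ga$ determine the canonical image of
$C$. Equations for $C$ are obtained from them by choosing a point of an explicit
determinantal scheme, which is finite and reduced, and then solving systems of
linear equations.
\end{Main}

Fix $C$ and $\ga$ as in the theorem, and put $V:=H^0(K_C)$, so that the
canonical curve lies in $\BP V^*$. If $m$ is an odd theta characteristic with
$h^0(m)=1$, let $l_m\in V$ be any equation of its theta hyperplane, that is, the
square of a non-zero section of $m$. If $h^0(m)\geq3$ put $l_m:=0$.
The {\em Steiner system} $\gS$ is the set of all $m$ such that both
$m$ and $m+\ga$ are odd. It contains fewer than half of the odd theta
characteristics.

The ordering is the usual one. Choose a symplectic basis of $H_1(C,\BZ)$ in
which $\ga$ is the half period $\frac12(1,0,\dots,0)$. Theta characteristics are
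then labelled by pairs $m=(\epsilon,\delta)\in\BF_2^g\times\BF_2^g$, the parity
of $m$ is $\epsilon\cdot\delta$, and adding $\ga$ changes the first entry of
$\delta$. Thus $\gS$ consists of the pairs
\[
 \mu_0:=((0,\epsilon),(0,\delta)),\qquad \mu_1:=((0,\epsilon),(1,\delta)),
\]
where $\mu=(\epsilon,\delta)$ runs over the odd elements of
$\BF_2^{g-1}\times\BF_2^{g-1}$. Our input is the list of the forms
$l_{\mu_0},l_{\mu_1}$, each given up to a scalar. We put
$q_\mu:=l_{\mu_0}l_{\mu_1}\in S^2V$.

For any $n$, index the coordinates of $\BC^{2^n}$ by $\gs\in\BF_2^n$, and for
$m=(\epsilon,\delta)\in\BF_2^n\times\BF_2^n$ put
\[
 (U_my)_\gs:=(-1)^{\gs\cdot\delta}y_{\gs+\epsilon},\qquad
 \langle x,y\rangle_m:=\sum_\gs x_\gs(U_my)_\gs .
\]
The forms $\langle\,,\rangle_m$ with $m$ even are a basis of the symmetric
forms, and those with $m$ odd are a basis of the skew forms. Each $U_\nu$
preserves each of them up to sign. We apply them also to vectors whose entries
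are polynomials or differential forms. Put $H:=\BC^{2^{g-1}}$, and write
$\BC^{2^g}=H\oplus H$ according to the first entry of $\gs$.

For $0\neq y\in H$ consider the following linear conditions on
$Y\in H\otimes S^2V$:
\begin{equation}\label{eq:first}
 \langle Y,y\rangle_\mu\in\BC q_\mu\qquad\text{for all odd }\mu .
\end{equation}
Call the solutions $Y\in y\otimes S^2V$ {\em trivial}. Let $Z\subset\BP H$ be
the scheme of those $[y]$ for which there is a non-trivial solution. It is
defined by the maximal minors of the map
$(H/\BC y)\otimes S^2V\to\bigoplus_\mu S^2V/\BC q_\mu$.

\begin{thm}\label{thm:Z}
The scheme $Z$ is reduced and consists of the $4^{g-1}$ points $[U_\nu b]$, where
$b\in H$ is the vector of second order theta constants of the Prym variety of
$(C,\ga)$. At each of these points the solution of \eqref{eq:first} is unique up
to a scalar and to trivial solutions.
\end{thm}

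The rest of the algorithm is linear. It computes the Taylor series of the Kummer
map of $JC$ at a point of order $4$, and passes from there to the curve by
means of the following result, which was conjectured in \cite{GG}.

\begin{Thm}[Beauville and Debarre \cite{BD}; see also \cite{I}]
Let $\Gamma_{00}$ be the space of second order theta functions on $JC$ which
vanish to order at least $4$ at the origin, and let $I_{00}\subset S^4V$ be the
space of their terms of degree $4$. The zero set of $I_{00}$ in $\BP V^*$ is the
canonical curve, together with the vertex of the cone when $g=4$ and $C$ lies on
a quadric cone.
\end{Thm}

To state the linear systems, regard $S^jV$ as polynomials on $V^*$, and
$S^jV\otimes V$ as the $1$-forms with coefficients of degree $j$. Let $k\geq2$,
and suppose that vectors $X_j\in\BC^{2^g}\otimes S^jV$ are given for $j<k$. For odd
$m\in\BF_2^g\times\BF_2^g$, let $\eta_m^j$ be the part with coefficients of degree
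$j$ of the $1$-form
\[
 \langle d(X_0+\dots+X_{k-1}),\ X_0+\dots+X_{k-1}\rangle_m ,
\]
and put $\beta_m:=d(\eta_m^1+\dots+\eta_m^{k-1})$. Define a subspace
$E_m\subset V$ by the first rule that applies:
\[
 E_m:=\begin{cases}
 \BC l_m&\text{if }m\in\gS,\\
 \BC\eta_m^0&\text{if }\eta_m^0\neq0,\\
 \{l\in V: l\wedge\beta_m=0\}&\text{if }\beta_m\neq0,\\
 0&\text{otherwise.}
 \end{cases}
\]
The linear system for the next term $X_k\in\BC^{2^g}\otimes S^kV$ is
\begin{equation}\label{eq:next}
 \eta_m^{k-1}+d\langle X_k,X_0\rangle_m\in S^{k-1}V\otimes E_m
 \qquad\text{for all odd }m .
\end{equation}

\begin{thm}\label{thm:lin}
Let $[y]\in Z$, let $Y$ be a non-trivial solution of \eqref{eq:first}, and write
$\langle Y,y\rangle_\mu=\lambda_\mu q_\mu$.
\begin{enumerate}
\item\label{it:L} For $z,w\in V^*$ let $N(z,w)\in\Lambda^2H$ be the bivector
on which each skew form $\langle\,,\rangle_\mu$ takes the value
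$\lambda_\mu\bigl(l_{\mu_0}(z)l_{\mu_1}(w)-l_{\mu_0}(w)l_{\mu_1}(z)\bigr)$.
Up to a scalar, there is a unique non-zero $L\in H\otimes V$ such that
$L(z)\wedge N(z,w)=0$ for all $z,w$.
\item\label{it:rec} Start with $X_0:=(y,0)$ and $X_1:=(0,L)$. Then for
$k=2,3,\dots$ in turn, the system \eqref{eq:next} has a solution, which is unique
modulo $X_0\otimes S^kV$.
\item\label{it:quartics} Put $X:=X_0+\dots+X_5$. Let $\cF$ be the span, modulo
terms of degree at least $5$, of the polynomials
\[
 \langle X,X\rangle_m^2\quad(m\text{ even}),\qquad
 \langle\partial_zX,X\rangle_m^2\quad(m\text{ odd},\ z\in V^*).
\]
Then $\cF\cap S^4V=I_{00}$.
\end{enumerate}
\end{thm}

These three theorems together prove the Main Theorem. As in \cite{L2}, the
algorithm contains a non-linear step, and it needs the ordering; see Remark
\ref{rmr:open}.

No degeneration is used. Instead, the addition formula turns a solution of
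\eqref{eq:first} or \eqref{eq:next} into a meromorphic solution of a linear
differential equation on an abelian variety, and we study its poles.
Several ingredients come from earlier work. The relation between gradients of
odd theta functions and derivatives of second order theta constants is
the starting point of \cite{GS}. In genus $4$, Lemma \ref{lma:SJ} is a form of
Milne's correspondence between tritangents and bitangents (see \cite{BS}), on which
\cite{HPS} rests. Our equation on the Prym variety is written with a Gaussian
map \cite{W}, and the analysis of its poles is in the spirit of \cite{AKM}.
Related quartics, computed from a period matrix, are used in \cite{ACE}.

\section{Proof of Theorem \ref{thm:Z}}

We begin with two identities on an arbitrary principally polarized abelian
variety of dimension $n$ with period matrix $\tau$. Let $\gth_m(z)$ be the theta
functions with characteristics. For odd $m$ put $v_m:=d\gth_m(0)$, a linear form
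on $\BC^n$. Let $\gT(z)\in\BC^{2^n}$ be the vector of the second order theta
functions $\gT_\gs(z):=\gth_{(\gs,0)}(2\tau,2z)$. They are linearly independent,
and they satisfy the addition formula
\begin{equation}\label{eq:add}
 \langle\gT(z),\gT(w)\rangle_m=\gth_m(z+w)\,\gth_m(z-w).
\end{equation}
For $x\in\BC^{2^n}$ put $\phi_x:=\sum_\gs x_\gs\gT_\gs$. By \eqref{eq:add},
\begin{equation}\label{eq:split}
 \phi_x(z)=\gth_\nu(z+w)\,\gth_\nu(z-w)\qquad\text{for }x=U_\nu\gT(w).
\end{equation}

\begin{lma}\label{lma:wahl}
For all $x,y\in\BC^{2^n}$,
\[
 \phi_y\,d\phi_x-\phi_x\,d\phi_y
 =2^{1-n}\sum_{m\text{ odd}}\langle x,y\rangle_m\,\gth_m(2z)\,v_m .
\]
\end{lma}
\begin{proof}
Orthogonality of characters gives
$\sum_m\langle x,y\rangle_m\langle x',y'\rangle_m=2^n(x\cdot x')(y\cdot y')$.
Take $x'=\gT(z+t)$ and $y'=\gT(z-t)$, use \eqref{eq:add}, and differentiate
at $t=0$.
\end{proof}

From now on $\gth_m,\gT,v_m$ refer to $JC$, whose tangent space is $V^*$.
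By Riemann's singularity theorem, $\gth_m$ has multiplicity $h^0(m)$ at the
origin and $\BC v_m=\BC l_m$. We also write $\ga$ for the vector
$\frac12(1,0,\dots,0)$. The first half of the entries of $\gT(z+\ga/2)$ are even
functions of $z$, and the second half are odd. So its Taylor series begins
\[
 \gT(z+\ga/2)=(b,0)+(0,L_0(z))+(B(z),0)+\cdots,
\]
with $b\in H$, $L_0\in H\otimes V$ and $B\in H\otimes S^2V$. By \eqref{eq:add},
\[
 \langle\gT(z+\ga/2),\gT(w+\ga/2)\rangle_{\mu_0}
 =\gth_{\mu_1}(z+w)\,\gth_{\mu_0}(z-w).
\]
Hence $\langle b,b\rangle_\mu=\gth_{\mu_0}(0)\gth_{\mu_1}(0)$ for all $\mu$, and for
odd $\mu$ the terms of degree $2$ give
\begin{equation}\label{eq:jet}
\begin{aligned}
 \langle B,b\rangle_\mu&=v_{\mu_0}v_{\mu_1},\\
 \langle L_0(z),L_0(w)\rangle_\mu&=v_{\mu_0}(z)v_{\mu_1}(w)-v_{\mu_0}(w)v_{\mu_1}(z).
\end{aligned}
\end{equation}
In particular $Y=B$ solves \eqref{eq:first} for $y=b$.

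Let $(P,\Xi)$ be the Prym variety of $(C,\ga)$. Its cotangent space is
$W:=H^0(K_C+\ga)$. Since $C$ is not hyperelliptic, $|K_C+\ga|$ has no base
points, and the singular locus of $\Xi$ has codimension at least $3$ in $P$
(\cite{M}, \S7). So $\Xi$ is normal and irreducible, and $(P,\Xi)$ is
indecomposable. Write $\vth_\mu$ and $\gT^P$ for the theta functions of $P$, and
$\gom_\mu:=d\vth_\mu(0)\in W$ for odd $\mu$. In the rest of this section
$\phi_x$ is formed on $P$. The Schottky--Jung relations (\cite{FR}, \cite{M}) say
that, for a suitable symplectic basis of $H_1(P,\BZ)$, the numbers
$\vth_\mu(0)^2$ are proportional to the numbers $\gth_{\mu_0}(0)\gth_{\mu_1}(0)$.
By \eqref{eq:add} this means
\begin{equation}\label{eq:SJ}
 b=c\,\gT^P(0),\qquad c\neq0 .
\end{equation}

\begin{lma}\label{lma:SJ}
There is a constant $c'\neq0$ such that $v_{\mu_0}v_{\mu_1}=c'\gom_\mu^2$ in
$H^0(2K_C)$ for every odd $\mu$.
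\end{lma}
\begin{proof}
Relation \eqref{eq:SJ} holds on the whole deformation space of $C$. Differentiate
it along $\xi\in H^1(T_C)$, and let $\dot\tau\in S^2V^*$ and $\dot\pi\in S^2W^*$ be
the variations of the period matrices of $JC$ and $P$. As
$\langle\,,\rangle_\mu$ is skew,
$\langle\dot b,b\rangle_\mu=c^2\langle\dot\gT^P(0),\gT^P(0)\rangle_\mu$.
By the heat equation, \eqref{eq:jet} and \eqref{eq:add}, this reads
$\dot\tau(v_{\mu_0}v_{\mu_1})=c^2\dot\pi(\gom_\mu^2)$. Up to non-zero constants, the
codifferentials of the two period maps are the multiplication maps
$S^2V\to H^0(2K_C)$ and $S^2W\to H^0(2K_C)$ (for the second see \cite{B},
Proposition 7.5). Since $\xi$ is arbitrary, the lemma follows.
\end{proof}

By Lemma \ref{lma:wahl} the $\gom_\mu$ do not all vanish. Hence $B$ is a
non-trivial solution, and $[b]\in Z$.

We now introduce the differential equation. Consider the Gaussian map
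\[
 \cG:W\otimes H^0(2K_C)\to H^0(4K_C+\ga),\qquad
 \gom\otimes r\mapsto 2r\gom'-\gom r',
\]
where the derivatives are taken in a local coordinate on $C$ and a flat local
trivialization of $\ga$. For $\gom\neq0$ we have
\begin{equation}\label{eq:kernel}
 \cG(\gom\otimes r)=0\iff r\in\BC\gom^2 .
\end{equation}
Let $\rho$ be a meromorphic function on an open subset of $P$ with values in
$H^0(2K_C)$. Then $d\rho$ takes values in $W\otimes H^0(2K_C)$, and we call $\rho$
{\em Gaussian} if $\cG(d\rho)=0$.

For a scalar function $f$, the differential $df$ takes values in $W$. Products of
two such differentials will be taken in $H^0(2K_C)$, and $\Hess f$ will denote the
image in $H^0(2K_C)$ of the Hessian of $f$. By \eqref{eq:kernel}, $\cG$ kills the
image of the symmetric tensors $S^3W$. Therefore $\Hess f$ is always Gaussian.
A divisor on $P$ will be called {\em flat} if it is a translate of an abelian
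subvariety.

\begin{lma}\label{lma:flat}
Let $D\subset P$ be a prime divisor, with local equation $f$ near a smooth point.
Suppose that $\Hess f=\kappa\cdot df$ along $D$, where $\kappa$ is holomorphic with
values in $W$. Then $D$ is flat.
\end{lma}
\begin{proof}
Extend $\kappa$ off $D$. Let $z\in D$ be close to the given point, let $x\in C$ be
a zero of $df(z)\in W$, and let $p\in W^*=T_0P$ be a non-zero functional of
evaluation at $x$. Near $z$ we have
$\partial_p^2f=\kappa(p)\,\partial_pf+ef$, with $e$ holomorphic. So the function
$t\mapsto f(z+tp)$ solves a homogeneous linear differential equation of order
$2$. It vanishes at $t=0$ together with its derivative, hence identically. Thus $D$
contains the image of the line $z+\BC p$, and its Zariski closure. It follows that
$p$ is tangent to a proper abelian subvariety of $P$.

There are countably many proper abelian subvarieties, and each of them accounts
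for finitely many points $x$. So the divisor of $df(z)$ on $C$ takes only
countably many values as $z$ varies. The Gauss map of $D$ is therefore constant,
and $D$ is flat.
\end{proof}

\begin{lma}\label{lma:poles}
Let $\rho$ be a Gaussian function on $P$ with a pole of order $k\geq1$ along a
prime divisor $D$, and let $f$ be a local equation of $D$ at a smooth point.
\begin{enumerate}
\item\label{it:lead} Along $D$, the function $f^k\rho$ is a scalar function times $(df)^2$.
\item\label{it:simple} If $k=1$ then $D$ is flat. Moreover, let $\gom\in W$ be conormal
to $D$, and let $\ell$ be the local equation of $D$ with $d\ell=\gom$. Then
$\ell\rho=u\,\gom^2$ along $D$, for a constant $u\neq0$.
\end{enumerate}
\end{lma}
\begin{proof}
The coefficient of $f^{-k-1}$ in $\cG(d\rho)$ is $-k\,\cG(df\otimes f^k\rho)$, so
\eqref{it:lead} follows from \eqref{eq:kernel}.

Let $k=1$, and work near a general point of $D$. After multiplying $f$ by a unit we
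may assume, by \eqref{it:lead}, that $\rho-(df)^2/f$ is holomorphic. Both $\Hess f$ and
\[
 \Hess(f\log f)=\frac{(df)^2}{f}+(1+\log f)\Hess f
\]
are Gaussian. Consequently
\[
 \cG\Bigl(d\,\frac{(df)^2}{f}\Bigr)=-\frac{\cG(df\otimes\Hess f)}{f}.
\]
The left hand side is holomorphic, because $\rho$ is Gaussian. By
\eqref{eq:kernel}, $\Hess f$ is a multiple of $(df)^2$ along $D$, and Lemma
\ref{lma:flat} shows that $D$ is flat. Now write $f=u\ell$ with $u$ a unit. Along $D$
we have $\Hess f=2\,du\cdot\gom$, so $du$ is proportional to $\gom$, and $u$ is constant
on $D$. Finally $\ell\rho=u\,\gom^2$ on $D$.
\end{proof}

\begin{prp}\label{prp:global}
Let $0\neq y\in H$, and let $\rho$ be a non-constant Gaussian function on $P$ such
that $\phi_y\rho$ is holomorphic. Then, for some $\nu$, the function $\phi_y$ is a
multiple of $\vth_\nu^2$, and $\rho$ is the sum of a constant and a constant
multiple of $\Hess\log\vth_\nu$.
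\end{prp}
\begin{proof}
The principal polarization identifies the class of a divisor $D$ with an
endomorphism $e_D$ of $P$, whose action on $T_0P$ is self-adjoint for the Hermitian
form of $\Xi$ (\cite{BL}, \S5.2). If $D$ is effective and non-zero, then $e_D$ is positive
semi-definite and non-zero. The divisor of $\phi_y$ corresponds to the endomorphism
$2$. The eigenvalues of $e_D$ are the roots of a monic integral polynomial, namely
its characteristic polynomial on $H_1(P,\BZ)$. As $(P,\Xi)$ is indecomposable, the
only self-adjoint idempotent endomorphisms are $0$ and $1$.

Suppose first that all the poles $D_1,\dots,D_s$ of $\rho$ are simple. They are
flat by Lemma \ref{lma:poles}, so each $e_{D_j}$ has rank one, and its kernel is the
tangent space of $D_j$. Its non-zero eigenvalue is an integer. It is at most $2$,
since $\sum_je_{D_j}\leq2$, and it is not $1$, since $e_{D_j}$ is not idempotent. So
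it equals $2$. The inequality $e_{D_1}+e_{D_j}\leq2$ now shows that $e_{D_j}$ kills
the elliptic curve $E:=e_{D_1}(P)$ for $j\neq1$. Hence a general translate of $E$
misses $D_2,\dots,D_s$, while it meets $D_1$ transversally. Let $\gom$ be conormal to
$D_1$. On this translate $\rho$ times the $1$-form $\gom$ has the same non-zero
residue $u\,\gom^2$ at each of its poles, by Lemma \ref{lma:poles}. This contradicts the
residue theorem.

Therefore $\rho$ has a multiple pole along some prime divisor $D$, and
$2D\leq\operatorname{div}\phi_y$. The eigenvalues of $e_D$ then lie in $[0,1]$. The
product of the non-zero roots of its characteristic polynomial is an integer, so
these roots are all $1$. Thus $e_D$ is idempotent, and $e_D=1$. This means that $D$ is a translate of
$\Xi$ and that $\operatorname{div}\phi_y=2D$. As $2D\sim2\Xi$, the function $\phi_y$ is
a multiple of some $\vth_\nu^2$.

By Lemma \ref{lma:poles}, on the smooth locus of $D$ we have
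$\vth_\nu^2\rho=a\,(d\vth_\nu)^2$. Both $\vth_\nu^2\rho$ and $(d\vth_\nu)^2$ are
sections of $\cO_D(2D)\otimes H^0(2K_C)$, and the second has no zeros on the smooth locus.
So $a$ is a holomorphic function there, and it is constant because $D$ is normal and
irreducible. The Gaussian function $\rho+a\Hess\log\vth_\nu$ has at most a simple
pole along $D$, and no other poles. Since $D$ is ample it is not flat, so by Lemma
\ref{lma:poles} this function is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Z}]
Let $Y$ solve \eqref{eq:first}, let $\bar Y$ be its image in $H\otimes H^0(2K_C)$,
and put $\rho_Y:=\phi_{\bar Y}/\phi_y$. By Lemma \ref{lma:SJ} each
$\langle\bar Y,y\rangle_\mu$ is a multiple of $\gom_\mu^2$. By Lemma \ref{lma:wahl},
$d\rho_Y$ is then a combination of the tensors $\gom_\mu\otimes\gom_\mu^2$, so
$\rho_Y$ is Gaussian.

If $\rho_Y$ is constant then all the $\langle\bar Y,y\rangle_\mu$ vanish. A non-zero
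product $q_\mu$ has non-zero image in $H^0(2K_C)$, so all the
$\langle Y,y\rangle_\mu$ vanish, and $Y$ is trivial. Hence Proposition \ref{prp:global}
applies to every non-trivial solution. Together with \eqref{eq:split} and
\eqref{eq:SJ}, it shows that $[y]=[U_\nu b]$ for some $\nu$. It also shows that the
functions $\rho_Y$ span at most one dimension modulo constants, which is the
uniqueness of $Y$. Conversely, $U_\nu B$ is a non-trivial solution for $y=U_\nu b$. The
$4^{g-1}$ points $[U_\nu b]$ are distinct, because the divisors of the $\vth_\nu$ are.

It remains to see that $Z$ is reduced, and by symmetry it is enough to do so at
$[b]$. Put $\vth:=\vth_0$, and scale $y$ and $Y$ so that $\phi_y=\vth^2$ and
$\rho_Y-\Hess\log\vth$ is constant. A tangent vector to $Z$ at $[y]$ comes from a
solution $(y+\varepsilon\dot y,Y+\varepsilon\dot Y)$ of \eqref{eq:first} modulo
$\varepsilon^2$. Put $\psi:=\phi_{\dot y}$. The first paragraph applies over the dual
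numbers, and shows that the first order variation
\[
 \dot\rho=\frac{\psi\,(d\vth)^2}{\vth^4}-\frac{\psi\Hess\vth}{\vth^3}+O(\vth^{-2})
\]
of $\rho_Y$ is Gaussian. So is
\[
 6\dot\rho-\Hess(\psi/\vth^2)
 =\frac{4\,(d\psi\cdot d\vth-\psi\Hess\vth)}{\vth^3}+O(\vth^{-2}).
\]
By Lemma \ref{lma:poles}, $d\psi\cdot d\vth-\psi\Hess\vth$ is a multiple of $(d\vth)^2$
along $\Xi$. If $\psi$ did not vanish identically on $\Xi$, Lemma \ref{lma:flat} would make $\Xi$ flat.
Therefore $\psi/\vth$ is a section of $\cO_P(\Xi)$, so $\psi\in\BC\vth^2$ and
$\dot y\in\BC y$.
\end{proof}

\section{Proof of Theorem \ref{thm:lin}}

In this section $\phi_x$ is formed on $JC$. By Theorem \ref{thm:Z} there is a $\nu$
such that $y$ is a non-zero multiple of $U_\nu b$, and $Y$ is a non-zero multiple of
$U_\nu B$ modulo trivial solutions. Let $U:=U_{\nu_0}$; this is the operator which acts
as $U_\nu$ on both summands of $H\oplus H$. Call a formal power series {\em a Kummer
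series} if it has the form
\[
 \tilde X(z)=u(z)\,U\gT(cz+\ga/2),
\]
where $u$ is an invertible scalar series and $c\in\BC^*$. By \eqref{eq:add}, such a
series satisfies
\begin{equation}\label{eq:dup}
\begin{aligned}
 \langle\tilde X,\tilde X\rangle_m&=\pm u^2\,\gth_m(2cz+\ga)\,\gth_m(0)
   &&\text{for $m$ even},\\
 \langle d\tilde X,\tilde X\rangle_m&=\pm c\,u^2\,\gth_m(2cz+\ga)\,v_m
   &&\text{for $m$ odd}.
\end{aligned}
\end{equation}
We will show that the algorithm computes a Kummer series term by term.

\begin{proof}[Proof of part \ref{it:L} of Theorem \ref{thm:lin}]
Let $\pm_\mu$ be the sign by which $U_\nu$ multiplies $\langle\,,\rangle_\mu$. By the
first line of \eqref{eq:jet}, there is a constant $a\neq0$ such that
$\lambda_\mu q_\mu=\pm_\mu a\,v_{\mu_0}v_{\mu_1}$ for all odd $\mu$. Since
$\BC l_m=\BC v_m$, this gives
$\lambda_\mu l_{\mu_0}\otimes l_{\mu_1}=\pm_\mu a\,v_{\mu_0}\otimes v_{\mu_1}$. By the second
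line of \eqref{eq:jet},
\[
 N(z,w)=a\,U_\nu L_0(z)\wedge U_\nu L_0(w).
\]
The Kummer map of $JC$ is an immersion away from the $2$-torsion points
(\cite{BL}, \S4.8), so $L_0:V^*\to H$ is injective. As $g\geq3$, the condition on $L$
says that $L(z)\in\BC\,U_\nu L_0(z)$ for every $z$. Thus the solutions are the
multiples of $U_\nu L_0$.
\end{proof}

It follows that $X_0+X_1$ is the beginning of a Kummer series, with $u$ constant. The
uniqueness of the later terms rests on the next lemma.

\begin{lma}\label{lma:rigid}
Let $k\geq2$ and $T\in\BC^{2^g}\otimes S^kV$. If
$\langle T,X_0\rangle_m\in\BC v_m^k$ for every odd $m$, then $T\in X_0\otimes S^kV$.
\end{lma}
\begin{proof}
Regard $\rho:=\phi_T/\phi_{X_0}$ as a meromorphic function on $JC$ with values in the
symmetric tensors of $V^{\otimes k}$. We must show that it is constant. By
\eqref{eq:split}, the divisor of $\phi_{X_0}$ is the sum of two translates of the theta
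divisor. They differ by $\ga$, so they are distinct, and $\rho$ has at most simple poles.

By Lemma \ref{lma:wahl}, $d\rho$ is a combination of the tensors
$v_m^{\otimes(k+1)}$, so it is symmetric. Hence $\rho$, viewed as a $1$-form with values in
$V^{\otimes(k-1)}$, is closed. Let $D$ be one of the two translates, with local equation
$f$. A closed $1$-form with a simple pole along $D$ has a constant residue, so
\[
 \rho=\frac{df\otimes R}{f}+\text{holomorphic}
\]
near a general point of $D$, where $R\in V^{\otimes(k-1)}$ is constant. The tensor
$df\otimes R$ is symmetric along $D$. If $R\neq0$, this forces $R$ to be proportional to
$(df)^{\otimes(k-1)}$. As $k\geq2$, the Gauss map of $D$ would then be constant, which is
impossible for an ample divisor. So $\rho$ has no poles.
\end{proof}

\begin{proof}[Proof of part \ref{it:rec} of Theorem \ref{thm:lin}]
Assume by induction that $X_0,\dots,X_{k-1}$ are the first terms of a Kummer series
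$\tilde X$, and let $\tilde X_k$ be its next term. For odd $m$ write
$\langle d\tilde X,\tilde X\rangle_m=f_m\,v_m$ as in \eqref{eq:dup}, and let $f_m^j$ be the
term of degree $j$ of $f_m$. Comparing degrees,
\begin{equation}\label{eq:compare}
 f_m^j\,v_m=\eta_m^j\quad(j\leq k-2),\qquad
 f_m^{k-1}\,v_m=\eta_m^{k-1}+d\langle\tilde X_k,X_0\rangle_m .
\end{equation}
In particular $\beta_m=d(f_m^1+\dots+f_m^{k-1})\wedge v_m$.

We claim that for every odd $m$, either $E_m=\BC v_m$, or $E_m=0$ and
$f_m^{k-1}v_m=0$. This is clear if $m\in\gS$, if $\eta_m^0\neq0$, or if $v_m=0$. In the
remaining case $m+\ga$ is even, $v_m\neq0$ and $f_m^0=0$. The leading term $A$ of $f_m$
is then an equation of the tangent cone to the theta divisor at $m+\ga$, and its degree
is $h^0(m+\ga)\geq2$. By the Riemann--Kempf theorem (\cite{ACGH}, chapter VI) this cone
is reduced and irreducible. So $A$ is not a polynomial in two linear forms.
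If $\deg A\geq k$, then $\beta_m=0$, $E_m=0$ and $f_m^{k-1}=0$. If $\deg A<k$, then the
leading term of $\beta_m$ is $dA\wedge v_m\neq0$. For $l\notin\BC v_m$, the equality
$l\wedge dA\wedge v_m=0$ would make $A$ a polynomial in $l$ and $v_m$. Hence
$E_m=\BC v_m$, and the claim is proved.

By the claim and \eqref{eq:compare}, $\tilde X_k$ solves \eqref{eq:next}. Let $X_k$ be any
solution, and put $T:=X_k-\tilde X_k$. Then
$d\langle T,X_0\rangle_m\in S^{k-1}V\otimes\BC v_m$, so
$\langle T,X_0\rangle_m\in\BC v_m^k$ for every odd $m$. Lemma \ref{lma:rigid} gives
$T=X_0\otimes r$ with $r\in S^kV$. Thus $X_0,\dots,X_k$ are the first terms of the Kummer
series $(1+r)\tilde X$, and the induction continues.
\end{proof}

\begin{proof}[Proof of part \ref{it:quartics} of Theorem \ref{thm:lin}]
We first check that the functions $\gth_m^2$ with $h^0(m)\leq1$ span the space of second
order theta functions. Put $a:=\gT(0)$, so that
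$\gth_m(z)^2=\langle\gT(z),a\rangle_m$. If they did not span, there would be an $x\neq0$
with $\langle x,a\rangle_m=0$ whenever $h^0(m)\leq1$. As $v_m=0$ for all the other odd $m$,
Lemma \ref{lma:wahl} shows that $\phi_x/\phi_a$ is constant, that is, $x\in\BC a$. But
$\langle a,a\rangle_m=\gth_m(0)^2$ is non-zero for some even $m$, and then $h^0(m)=0$. This is a
contradiction. Translation by $\ga$ preserves the space of second order theta functions, so the
functions $\gth_m(z+\ga)^2$ with $h^0(m)\leq1$ span it as well.

By the previous proof, $X$ agrees with a Kummer series modulo terms of degree at least $6$.
So \eqref{eq:dup} shows that $\cF$ is the space of truncations of the series
$u(z)^4F(2cz)$, where $F$ runs over all second order theta functions. Such a series has no
terms of degree less than $4$ exactly when $F\in\Gamma_{00}$. In that case its term of degree
$4$ is $u(0)^4(2c)^4$ times that of $F$. Hence $\cF\cap S^4V=I_{00}$.
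\end{proof}

\begin{rmr}\label{rmr:open}
If the theta hyperplanes of $C$ are given without an order, one can run the algorithm on each
of the finitely many ways of labelling some of them as a Steiner system. The outputs
include every canonical curve that has these theta hyperplanes. For generic $C$ there is only one such
curve, by \cite{CS2}. We do not prove this for every $C$. What the Main Theorem gives is that two
distinct canonical curves cannot share even one ordered Steiner system. We also do not know
whether, for every curve, the search for a point of $Z$ can be replaced by a linear system whose
size is polynomial in the number of theta hyperplanes.
\end{rmr}

\end{document}
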